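\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\hrok}{h_{\mathrm{Rok}}}
\newcommand{\hup}{\overline{h}}
\newcommand{\hlo}{\underline{h}}

\title{A short proof of the random ordering formula for sofic and Rokhlin entropy of Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alpeev showed that, for a Gibbs measure which satisfies the Dobrushin condition or is attractive and unique, sofic entropy, Rokhlin entropy and the $f$-invariant all equal the entropy of one symbol given a random past. We give an elementary proof in which every estimate concerns a finite window. The lower bound comes from the probability of a single microstate. The upper bound, previously quoted from Seward's theory of weak containment, comes from an explicit block code.
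\end{abstract}

\section{Introduction}

Bowen introduced the {\em $f$-invariant} for actions of free groups in \cite{B10a} and {\em sofic entropy} for actions of sofic groups in \cite{B10b}. Sofic entropy is a lower bound for the {\em Rokhlin entropy} of Seward \cite{S14}, which for an ergodic action is the infimum of the Shannon entropies of generating partitions. In \cite{A17} Alpeev computed all three invariants for two classes of Gibbs measures. The answer is the random past formula which Kieffer \cite{K75} had found for amenable groups. Under strong spatial mixing, related formulas were proved by Austin and Podder \cite{AuP18} for entropy on locally tree-like graphs and by Brice\~no \cite{Br21} for sofic entropy and pressure. The aim of this paper is a simpler proof of Alpeev's theorem.

Let $G$ be a countably infinite group with identity $e$, and let $A$ be a finite set with $|A|\geq2$. The group acts on $A^G$ by $(gx)(u)=x(ug)$. The {\em canonical partition} $\alpha$ consists of the sets $B_a=\{x: x(e)=a\}$, and $\alpha^L$ denotes the $\sigma$-algebra generated by the coordinates in $L\subset G$. The {\em random past} is the set $L_\xi=\{g:\xi_g<\xi_e\}$, where the $\xi_g$ are independent and uniform on $[0,1]$.

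Fix a {\em potential}, that is, a function $\varphi:A^G\to\R$ of the coordinates in a finite set $D$; we may assume $e\in D$. For finite $\Lambda\subset G$ let $\pi_\Lambda(x)$ be the probability measure on the configurations $z$ equal to $x$ off $\Lambda$, with weights proportional to
\begin{equation}\label{weights}
\exp\Big(-\sum_{g\in D^{-1}\Lambda}\varphi(gz)\Big).
\end{equation}
A probability measure $\nu$ on $A^G$ is a {\em Gibbs measure} if, for each finite $\Lambda$, its conditional distribution given the coordinates off $\Lambda$ is $\pi_\Lambda$. The two hypotheses below are recalled in subsections \ref{sec:dob} and \ref{sec:att}.

\begin{thm}[Alpeev, \cite{A17}]\label{main}
Let $G$ be sofic and let $\nu$ be a Gibbs measure for $\varphi$. Assume that either
\begin{enumerate}
\item $\varphi$ satisfies the Dobrushin condition, or
\item $\varphi$ is attractive and $\nu$ is its only Gibbs measure.
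\end{enumerate}
Then for every sofic approximation $\Sigma$ the sofic and Rokhlin entropies satisfy
\[
h_\Sigma(\nu)=\hrok(\nu)=\E_\xi H(\alpha\mid\alpha^{L_\xi}).
\]
If $G$ is a finitely generated free group, the $f$-invariant $f(\nu)$ has the same value.
\end{thm}

We trap the three invariants between two numbers attached to a finite set $F\ni e$. For $L\subset F\setminus\{e\}$ put
\begin{align*}
p_L(a\mid x)&=\nu\big(B_a\bigm|\{z: z|_L=x|_L\}\big),\\
p^+_{F,L}(a\mid x)&=\max\big\{\pi_{F\setminus L}(z)(B_a): z|_L=x|_L\big\}.
\end{align*}
Thus $p$ averages over the boundary conditions outside $F$, while $p^+$ takes the most favourable one. With $L=L_\xi\cap F$, define
\[
\hup_F=-\E_\xi\int\log p_L(x(e)\mid x)\,d\nu,\qquad
\hlo_F=-\E_\xi\int\log p^+_{F,L}(x(e)\mid x)\,d\nu .
\]
Note that $\hup_F=\E_\xi H(\alpha\mid\alpha^{L_\xi\cap F})$. The theorem follows from three statements, proved in sections \ref{sec:gibbs}, \ref{sec:sofic} and \ref{sec:code} respectively. In the second one, $\Hom(\sigma_i,\varepsilon)$ is the set of microstates (subsection \ref{sec:soficdef}).

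\begin{prop}\label{gap}
Under either hypothesis of theorem \ref{main}, the Gibbs measure is unique and $\hup_F-\hlo_F\to0$ as $F\uparrow G$.
\end{prop}

\begin{prop}\label{count}
If $\nu$ is the unique Gibbs measure, then for every sofic approximation $(\sigma_i:G\to\Sym(V_i))$, every finite $F\ni e$ and every $\varepsilon>0$,
\[
\liminf_{i\to\infty}\frac{\log|\Hom(\sigma_i,\varepsilon)|}{|V_i|}\geq\hlo_F .
\]
\end{prop}

\begin{prop}\label{code}
If $\nu$ is the unique Gibbs measure, then for every finite $F\ni e$ and every $\varepsilon>0$ there is a finite generating partition $\beta$ with $H(\beta)\leq\hup_F+\varepsilon$.
\end{prop}

\begin{proof}[Proof of theorem \ref{main}]
By martingale convergence $\hup_F\to\E_\xi H(\alpha\mid\alpha^{L_\xi})$ as $F\uparrow G$, and by proposition \ref{gap} the numbers $\hlo_F$ have the same limit. The action is ergodic (lemma \ref{unique}), so propositions \ref{count} and \ref{code} and Bowen's inequality \eqref{bowen} give
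\[
\hlo_F\leq h_\Sigma(\nu)\leq\inf_{\beta\text{ generating}}H(\beta)=\hrok(\nu)\leq\hup_F .
\]
For a free group, the same two propositions with lemma \ref{typical}, \eqref{annealed} and \eqref{fbound} give $\hlo_F\leq f(\nu)\leq\hup_F$. Now let $F\uparrow G$.
\end{proof}

The proof in \cite{A17} imports from \cite{A15} the equality of sofic entropy with the limiting Shannon entropy of finite Gibbs models. It obtains a lower bound involving a tail-saturated $\sigma$-algebra, and removes the saturation by disintegrating $\nu$ into infinite-volume Gibbs measures with frozen coordinates. Its upper bound is Seward's inequality \cite{S16}, which rests on weak containment of joinings and on the subadditivity of Rokhlin entropy \cite{AS17}. None of this is needed here. Proposition \ref{code} is the required case of Seward's inequality, and we prove it directly; a reader who prefers to quote that inequality can stop after section \ref{sec:sofic}. Beyond textbook facts we quote only Bowen's general results \eqref{bowen}--\eqref{annealed}, which do not involve Gibbs measures and on which the original proof also depends.

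Several ideas are borrowed. The finite models are those of \cite{A15}, and they are ordered at random as in \cite{BCKL13,A17,AuP18}. Expanding the probability of one configuration by the chain rule is the method behind the pressure formulas of \cite{GK09,MP15,Br21}. Lemma \ref{dob} is Dobrushin's coupling argument \cite{D68,D70}, and lemma \ref{att} is a finite-volume form of the argument of Goldstein \cite{Go80} used in \cite{A17}. The code of section \ref{sec:code} appears to be new. It combines Seward's idea of revealing the symbols in stages with classical coding by rank and with the random labelling of Ab\'ert and Weiss \cite{AW13}.

\subsection{Example: Ising model}

Take $A=\{-1,1\}$ and $\varphi(x)=-\gamma\sum_{s\in S}x(e)x(s)$, where $S$ is finite and $\gamma>0$. This potential is well known to be attractive, so theorem \ref{main} covers the whole uniqueness regime. Our proof adds an error bound. Let $m_F$ be the mean spin at $e$ in the volume $F$ with plus boundary condition. By \eqref{reduce}, \eqref{plusminus} and spin-flip symmetry, the common value of the entropies lies between $\hup_F-2m_F/\kappa$ and $\hup_F$, with $\kappa$ as in subsection \ref{sec:general}.

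\section{Preliminaries and conventions}

We write $F\Subset G$ for a finite subset, and $\nu(\psi)$ for $\int\psi\,d\nu$. A function on $A^G$ is {\em local} if it depends on finitely many coordinates. The letter $H$ denotes the Shannon entropy of a partition or of a random variable. A countable partition $\beta$ is {\em generating} if its translates generate the Borel $\sigma$-algebra modulo null sets; this holds if they separate points. The Rokhlin entropy $\hrok(\nu)$ is the infimum, over generating $\beta$, of the entropy of $\beta$ given the $\sigma$-algebra of invariant sets. For ergodic $\nu$ the conditioning can be dropped.

\subsection{Sofic groups and sofic entropy}\label{sec:soficdef}

A {\em sofic approximation} $\Sigma$ is a sequence of maps $\sigma_i:G\to\Sym(V_i)$, $g\mapsto\sigma_i^g$, with $V_i$ finite, such that each of the relations
\[
\sigma_i^g\sigma_i^{g'}v=\sigma_i^{gg'}v\quad(g,g'\in G),\qquad
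\sigma_i^gv\neq\sigma_i^{g'}v\quad(g\neq g')
\]
holds for a proportion $1-o(1)$ of the points $v\in V_i$. The group is {\em sofic} if such a sequence exists. Since $G$ is infinite, $|V_i|\to\infty$.

For $\sigma:G\to\Sym(V)$, $v\in V$ and $y\in A^V$ define $\theta_vy\in A^G$ by $(\theta_vy)(g)=y(\sigma^gv)$. Fix an invariant measure $\nu$ and a metric for the weak* topology. Let $\Hom(\sigma,\varepsilon)$ be the set of $y\in A^V$ whose empirical measure $|V|^{-1}\sum_v\delta_{\theta_vy}$ is at distance less than $\varepsilon$ from $\nu$. The {\em sofic entropy} is
\[
h_\Sigma(\nu)=\inf_{\varepsilon>0}\limsup_{i\to\infty}\frac{\log|\Hom(\sigma_i,\varepsilon)|}{|V_i|}.
\]
Bowen \cite{B10b} proved that it can be computed from any generating partition of finite entropy, and that
\begin{equation}\label{bowen}
h_\Sigma(\nu)\leq H(\beta)\quad\text{for every generating partition }\beta .
\end{equation}

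\subsection{$f$-invariant}

Let $G$ be free on $s_1,\dots,s_m$. For a finite generating partition $\beta$ let $\beta_r$ be the join of its translates over the ball of radius $r$. Then
\[
f(\nu)=\inf_{r\geq0}\Big\{(1-2m)H(\beta_r)+\sum_{j=1}^mH(\beta_r\vee s_j^{-1}\beta_r)\Big\}
\]
does not depend on $\beta$ \cite{B10a}. The term $r=0$ shows that
\begin{equation}\label{fbound}
f(\nu)\leq H(\beta)\quad\text{for every finite generating partition }\beta .
\end{equation}
By \cite[Theorem 1.3]{B10c}, if $\rho_n:G\to\Sym(n)$ is a uniformly random homomorphism, then
\begin{equation}\label{annealed}
f(\nu)=\inf_{\varepsilon>0}\limsup_{n\to\infty}\frac{\log\E|\Hom(\rho_n,\varepsilon)|}{n}.
\end{equation}

\begin{lem}\label{typical}
For each $\varepsilon>0$ there is a sofic approximation $(\sigma_n:G\to\Sym(n))$ with $|\Hom(\sigma_n,\varepsilon)|\leq3\,\E|\Hom(\rho_n,\varepsilon)|$ for all $n$.
\end{lem}
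\begin{proof}
Apply a reduced word of length $r\geq1$ to a point, one letter at a time. Until the path meets itself, each step under $\rho_n$ is uniform on at least $n-r$ points, so the point is fixed with probability $O(1/n)$. List the elements of $G\setminus\{e\}$ as $g_1,g_2,\dots$ and put $Z_n=\sum_j2^{-j}|\mathrm{Fix}(\rho_n^{g_j})|/n$. Then $\E Z_n\to0$. By Markov's inequality there is a value $\sigma_n$ of $\rho_n$ for which both $Z_n$ and $|\Hom(\rho_n,\varepsilon)|$ are at most three times their means.
\end{proof}

\section{Gibbs measures}\label{sec:gibbs}

\subsection{General facts}\label{sec:general}

Write $\pi_\Lambda\psi(x)=\int\psi\,d\pi_\Lambda(x)$. This function depends only on the coordinates off $\Lambda$, and it is local if $\psi$ is. Formula \eqref{weights} gives the {\em consistency} relation $\pi_F\pi_\Lambda\psi=\pi_F\psi$ for $\Lambda\subset F$. A measure $\nu$ is Gibbs exactly when $\nu(\pi_\Lambda\psi)=\nu(\psi)$ for all $\Lambda\Subset G$ and all local $\psi$. Gibbs measures give positive mass to all cylinders, so $p_L$ is defined everywhere. Put
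\[
\kappa=\min_{x,a}\pi_{\{e\}}(x)(B_a)>0 .
\]

\begin{lem}\label{unique}
Let $\nu$ be the unique Gibbs measure. Then $\pi_F\psi\to\nu(\psi)$ uniformly as $F\uparrow G$, for every local $\psi$. The shift action preserves $\nu$ and is ergodic and essentially free.
\end{lem}
\begin{proof}
If $F_n\uparrow G$ and the $x_n$ are arbitrary, every weak* limit point of $\pi_{F_n}(x_n)$ is Gibbs by consistency, and so equals $\nu$. This proves the first claim. Translates of $\nu$ are Gibbs, so $\nu$ is invariant. For local $\psi,\psi'$ and $F\Subset G$ we have $\int\psi(x)\psi'(gx)\,d\nu=\int\pi_F\psi(x)\,\psi'(gx)\,d\nu$ for all but finitely many $g$. By the first claim the action is therefore mixing, hence ergodic.

Finally let $g\neq e$, and choose $r$ disjoint pairs $\{u_j,u_jg\}$. Given all coordinates other than $u_j$, the event $x(u_j)=x(u_jg)$ has probability at most $1-\kappa$. So $\nu\{x:gx=x\}\leq(1-\kappa)^r$ for every $r$.
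\end{proof}

We measure the effect of the boundary condition on an event $B$ by
\[
\osc_{F,L}(B)=\int\max_{z|_L=z'|_L=x|_L}\big(\pi_{F\setminus L}(z)(B)-\pi_{F\setminus L}(z')(B)\big)\,d\nu(x).
\]
By the Gibbs property, $p_L(a\mid x)$ is at least $\kappa$ and is an average of the numbers $\pi_{F\setminus L}(z)(B_a)$ with $z|_L=x|_L$. Since $\log p^+-\log p\leq(p^+-p)/\kappa$ for $\kappa\leq p\leq p^+$, we get
\begin{equation}\label{reduce}
0\leq\hup_F-\hlo_F\leq\frac1\kappa\max_{L\subset F\setminus\{e\}}\sum_{a\in A}\osc_{F,L}(B_a).
\end{equation}
So proposition \ref{gap} follows from the next two lemmas.

\subsection{Dobrushin uniqueness condition}\label{sec:dob}

Let $b_{g,u}$ be the largest total variation distance between the laws of the $g$-th coordinate under $\pi_{\{g\}}(x)$ and $\pi_{\{g\}}(x')$, over pairs $x,x'$ which differ only at $u$. Here the distance between $\mu$ and $\mu'$ is $\max_B|\mu(B)-\mu'(B)|$. The {\em Dobrushin condition} is
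\[
b:=\sup_g\sum_{u}b_{g,u}<1 .
\]
(The norm in \cite{A17} is twice this distance, so the condition there implies ours.) Note that $b_{g,g}=0$, and that $b_{g,u}=0$ unless $u\in Ng$, where $N=DD^{-1}$.

\begin{lem}\label{dob}
Under the Dobrushin condition the Gibbs measure is unique, and $\osc_{F,L}(B_a)\leq b^r$ whenever $N^r\subset F$.
\end{lem}
\begin{proof}
Let $\Lambda=F\setminus L$ and $z|_L=z'|_L$. Among the couplings $(Z,Z')$ of the finitely supported measures $\pi_\Lambda(z)$ and $\pi_\Lambda(z')$, take one which minimizes $\sum_{g\in\Lambda}d_g$, where $d_g=\Pb(Z(g)\neq Z'(g))$. For $g\in\Lambda$, resample the two symbols at $g$ from $\pi_{\{g\}}(Z)$ and $\pi_{\{g\}}(Z')$, coupled optimally. By consistency this gives another coupling of the same measures. Only $d_g$ changes, and by the triangle inequality its new value is at most $\sum_ub_{g,u}d_u$. Minimality gives
\[
d_g\leq b\max_{u\in Ng}d_u .
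\]
This also holds for $g\in L$, where $d_g=0$. By induction on $r$, we have $d_g\leq b^r$ whenever $N^rg\subset F$. The case $g=e$ bounds the oscillation. The case $L=\varnothing$ shows that $\max\pi_F\psi-\min\pi_F\psi\to0$ for local $\psi$, so all Gibbs measures give $\psi$ the same integral.
\end{proof}

\subsection{Attractive potentials}\label{sec:att}

Suppose that at each site the alphabet carries a partial order with a greatest and a least element. Order $A^G$ coordinatewise, and let $\omega^+$ and $\omega^-$ be its greatest and least elements. The potential is {\em attractive} if every map $x\mapsto\pi_\Lambda(x)$ is monotone for stochastic domination. In that case $\pi_\Lambda\psi$ is increasing for every increasing local $\psi$.

\begin{lem}\label{att}
If $\varphi$ is attractive and $\nu$ is its unique Gibbs measure, then $\osc_{F,L}(B_a)\to0$ as $F\uparrow G$, uniformly in $L$.
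\end{lem}
\begin{proof}
The indicator of $B_a$ is the difference of the indicators of the increasing events $\{x(e)\succeq a\}$ and $\{x(e)\succ a\}$. So it suffices to treat each of these; call it $B$, and its indicator $\psi$. Put $\Lambda=F\setminus L$, let $x^\pm$ equal $x$ on $L$ and $\omega^\pm$ elsewhere, and set $\psi^\pm(x)=\pi_\Lambda\psi(x^\pm)$. By attractiveness the functions $\psi^\pm$ are increasing and $\osc_{F,L}(B)=\nu(\psi^+)-\nu(\psi^-)$. If $x$ equals $\omega^+$ off $F$, then $x^+$ equals $x$ off $\Lambda$, so $\psi^+(x)=\pi_\Lambda\psi(x)$. Hence
\[
\nu(\psi^+)=\nu(\pi_F\psi^+)\leq\pi_F\psi^+(\omega^+)=\pi_F\pi_\Lambda\psi(\omega^+)=\pi_F\psi(\omega^+).
\]
In the same way $\nu(\psi^-)\geq\pi_F\psi(\omega^-)$. Therefore
\begin{equation}\label{plusminus}
\osc_{F,L}(B)\leq\pi_F\psi(\omega^+)-\pi_F\psi(\omega^-),
\end{equation}
which tends to zero by lemma \ref{unique}.
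\end{proof}

\section{Gibbs measures over sofic groups}\label{sec:sofic}

In this section $\nu$ is the unique Gibbs measure. Fix a sofic approximation and drop the index $i$ from $\sigma_i$ and $V_i$. Let $Y$ be a random element of $A^V$ with
\[
\Pb(Y=y)\ \text{ proportional to }\ \exp\Big(-\sum_{w\in V}\varphi(\theta_wy)\Big).
\]
We show that $Y$ is usually a microstate, and that each of its usual values has small probability.

For $e\in F\Subset G$, call $v\in V$ {\em $F$-good} if $g\mapsto\sigma^gv$ is injective on $DD^{-1}F$, and $\sigma^d\sigma^gv=\sigma^{dg}v$ for all $d\in D$ and $g\in D^{-1}F$. This forces $\sigma^ev=v$. All but $o(|V|)$ points are $F$-good.

\begin{lem}\label{local}
Let $v$ be $F$-good, let $\Lambda\subset F$, and let $\psi$ depend only on the coordinates in $\Lambda$. Then the conditional expectation of $\psi(\theta_vY)$ given $Y$ off $\sigma^\Lambda v$ is $\pi_\Lambda\psi(\theta_vY)$.
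\end{lem}
\begin{proof}
The term $\varphi(\theta_wy)$ can involve $\sigma^\Lambda v$ only if $\sigma^dw=\sigma^sv$ for some $d\in D$ and $s\in\Lambda$. As $\sigma^d$ is injective, this gives $w=\sigma^{d^{-1}s}v$. The points $w=\sigma^gv$ with $g\in D^{-1}\Lambda$ are distinct, and for them $\varphi(\theta_wy)=\varphi(g\theta_vy)$. So, under the injection $g\mapsto\sigma^gv$ of $DD^{-1}\Lambda$ into $V$, the conditional weights are exactly \eqref{weights}.
\end{proof}

\begin{lem}\label{lln}
For every local $\psi$, the average $|V|^{-1}\sum_v\psi(\theta_vY)$ tends to $\nu(\psi)$ in probability.
\end{lem}
\begin{proof}
We may assume that $\nu(\psi)=0$ and $|\psi|\leq1$. Given $\delta>0$, lemma \ref{unique} provides a finite $F\ni e$ which contains the coordinates of $\psi$ and satisfies $|\pi_F\psi|\leq\delta$. If $v$ is $F$-good and $\sigma^Fw\cap\sigma^Fv=\varnothing$, then by lemma \ref{local}
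\[
\E\,\psi(\theta_vY)\psi(\theta_wY)=\E\,\pi_F\psi(\theta_vY)\,\psi(\theta_wY)\leq\delta .
\]
For each $v$ the disjointness fails for at most $|F|^2$ points $w$. So the second moment of the average is at most $\delta+o(1)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{count}]
The function $J(x)=-\E_\xi\log p^+_{F,L_\xi\cap F}(x(e)\mid x)$ is local, and $\nu(J)=\hlo_F$. Fix $y\in A^V$. For any linear order on $V$,
\[
\Pb(Y=y)=\prod_{v\in V}\Pb\big(Y(v)=y(v)\bigm| Y(w)=y(w)\text{ for all }w<v\big).
\]
Let $v$ be $F$-good and put $L=\{g\in F:\sigma^gv<v\}$. The conditioning event at $v$ is determined by $Y$ off $\sigma^{F\setminus L}v$, and on it $\theta_vY$ agrees with $\theta_vy$ on $L$. By lemma \ref{local}, the factor at $v$ is at most $p^+_{F,L}(y(v)\mid\theta_vy)$. The factors at the other points are at most $1$. If the order is uniformly random, then $L$ has the law of $L_\xi\cap F$. Taking logarithms and averaging over the order, we get, uniformly in $y$,
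\begin{equation}\label{atom}
-\log\Pb(Y=y)\geq\sum_{v\ F\text{-good}}J(\theta_vy)=\sum_{v\in V}J(\theta_vy)-o(|V|).
\end{equation}

Given $\delta>0$, let $M$ be the set of $y\in\Hom(\sigma,\varepsilon)$ with $\sum_vJ(\theta_vy)\geq(\hlo_F-\delta)|V|$. Local functions determine the weak* topology, so $\Pb(Y\in M)\to1$ by lemma \ref{lln}. By \eqref{atom}, each point of $M$ has probability at most $\exp(-(\hlo_F-\delta-o(1))|V|)$. Hence $\log|M|\geq(\hlo_F-\delta-o(1))|V|$, and $\delta$ was arbitrary.
\end{proof}

\section{Generating partitions}\label{sec:code}

Here we prove proposition \ref{code}, using only that $\nu$ is invariant, essentially free and fully supported. Each site hands its symbol to one of a sparse set of {\em keepers}, and each keeper compresses its symbols into one integer. The keepers are decoded in a random order. Nearby sites choose their keepers independently, so each site sees an almost uniformly random past. Since keepers are rare, recording their order costs almost no entropy.

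\begin{proof}[Proof of proposition \ref{code}]
{\em Step 1: the code.} Fix a large integer $n$. As $G$ is infinite, there is a set $T\subset G$ of size $n^2$ such that the sets $tF$, $t\in T$, are disjoint. Fix linear orders on $T$ and on $A$. For a labelling $\zeta:G\to\{1,\dots,n^2,\infty\}$ define the {\em time}, the {\em keeper} and the {\em past} of a site $g$ by
\[
\tau(g)=\min_{t\in T}\zeta(tg),\qquad k(g)=t_gg,\qquad P(g)=\{s\in F:\tau(sg)<\tau(g)\},
\]
where $t_g$ is the first element of $T$ attaining the minimum. The set $k^{-1}(u)$ of sites kept by $u$ lies in $T^{-1}u$, and all its elements have time $\zeta(u)$.

Given also $x\in A^G$, consider the probability vectors $q_g=p_{P(g)}(\,\cdot\mid gx)$ on $A$, and put $I(g)=-\log q_g(x(g))$. List the patterns on $k^{-1}(u)$ by decreasing probability under the product of the $q_g$. Break ties lexicographically, ordering the sites $t^{-1}u$ according to $t$. Let $R(u)$ be the position of the pattern of $x$ in this list, so that $R(u)=1$ if $u$ keeps nothing. The $R$-th pattern has probability at most $1/R$, whence
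\begin{equation}\label{rank}
\log R(u)\leq\sum_{g\in k^{-1}(u)}I(g).
\end{equation}
Put $\Psi(x,\zeta)=(\zeta(e),R(e))$. This is a function of the restrictions of $x$ and $\zeta$ to some $K\Subset G$, and $\Psi(ux,u\zeta)=(\zeta(u),R(u))$.

The family $(\zeta(u),R(u))_{u\in G}$ determines $x$. Indeed, $\zeta$ determines all times, keepers and pasts. Suppose that $x$ is known at all sites of time less than $j$. Then $q_g$ is known at all sites of time $j$, so the numbers $R(u)$ with $\zeta(u)=j$ reveal $x$ at those sites. There are finitely many times, so induction recovers all of $x$.

{\em Step 2: independent labels.} Let $x$ have law $\nu$. Independently of it, let the labels $\zeta(g)$ be i.i.d., taking each finite value with probability $n^{-3}$ and the value $\infty$ with probability $1-1/n$. We claim that
\begin{equation}\label{cost}
H(\Psi(x,\zeta))\leq\hup_F+o(1)\quad\text{as }n\to\infty .
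\end{equation}

By the choice of $T$, the times $\tau(s)$, $s\in F$, are i.i.d. Each finite value has probability at most $n^2\cdot n^{-3}=1/n$, and $\infty$ has probability $(1-1/n)^{n^2}\leq1/n$. So these times are distinct with probability $1-o(1)$, and given this their order is uniform. Thus the law of $P(e)$ tends to that of $L_\xi\cap F$, and
\[
\E I(e)=\E H(\alpha\mid\alpha^{P(e)})\to\hup_F .
\]
By \eqref{rank} and the invariance of the joint law of $x$ and $\zeta$,
\[
\E\log R(e)\leq\sum_{t\in T}\E\big[I(t^{-1});\,k(t^{-1})=e\big]
=\sum_{t\in T}\E\big[I(e);\,k(e)=t\big]=\E I(e).
\]
Let $\ell=\lfloor\log_2R(e)\rfloor$. Given $\ell$, there are at most $2^\ell$ possible values of $R(e)$, and $2^\ell\leq R(e)$. Hence
\[
H(\Psi(x,\zeta))\leq H(\zeta(e),\ell)+\E\log R(e).
\]
Since $R(e)\leq|A|^{n^2}$, the pair $(\zeta(e),\ell)$ takes $O(n^4)$ values. If $\zeta(e)=\infty$, then $e$ can keep only the site $t_1^{-1}$, where $t_1$ is the first element of $T$, and only when $\tau(t_1^{-1})=\infty$. So the pair equals $(\infty,0)$ with probability at least $1-2/n$. Its entropy is therefore $O(n^{-1}\log n)$, and \eqref{cost} follows.

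{\em Step 3: labels read from $x$.} Fix $n$ with $H(\Psi(x,\zeta))<\hup_F+\varepsilon$. For $W\Subset G$, give each pattern $w\in A^W$ a label $\lambda(w)$; these labels are i.i.d.\ with the law of step 2, and independent of $x$. Put
\[
\zeta_x(g)=\lambda\big((gx)|_W\big),
\]
and let $\beta_\lambda$ be the finite partition of $A^G$ by the value of $\Psi(x,\zeta_x)$. Since $\zeta_{ux}=u\zeta_x$, step 1 shows that the translates of $\beta_\lambda$ separate points. So $\beta_\lambda$ is generating for every $\lambda$.

By essential freeness, the patterns $(gx)|_W$, $g\in K$, are distinct with $\nu$-probability tending to $1$ as $W\uparrow G$. For each such $x$ the labels $\zeta_x(g)$, $g\in K$, are i.i.d. So the law of $\Psi(x,\zeta_x)$, with both $x$ and $\lambda$ random, tends to the law of $\Psi(x,\zeta)$. These laws live on one finite set, so their entropies converge as well. For large $W$ we get
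\[
\E_\lambda H(\beta_\lambda)=H\big(\Psi(x,\zeta_x)\mid\lambda\big)\leq H\big(\Psi(x,\zeta_x)\big)<\hup_F+\varepsilon ,
\]
and some $\beta_\lambda$ is the required partition.
\end{proof}

\begin{thebibliography}{BCKL13}

\bibitem[AW13]{AW13} M. Ab\'ert and B. Weiss, \textit{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems 33 (2013), 323--333.

\bibitem[A15]{A15} A. Alpeev, \textit{The entropy of Gibbs measures on sofic groups}, Zap. Nauchn. Sem. POMI 436 (2015), 34--48.

\bibitem[A17]{A17} A. Alpeev, \textit{Random ordering formula for sofic and Rokhlin entropy of Gibbs measures}, arXiv:1705.08559 (2017).

\bibitem[AS17]{AS17} A. Alpeev and B. Seward, \textit{Krieger's finite generator theorem for actions of countable groups III}, arXiv:1705.09707 (2017).

\bibitem[AuP18]{AuP18} T. Austin and M. Podder, \textit{Gibbs measures over locally tree-like graphs and percolative entropy over infinite regular trees}, J. Stat. Phys. 170 (2018), 932--951; arXiv:1705.03589.

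\bibitem[BCKL13]{BCKL13} C. Borgs, J. Chayes, J. Kahn and L. Lov\'asz, \textit{Left and right convergence of graphs with bounded degree}, Random Structures Algorithms 42 (2013), 1--28.

\bibitem[B10a]{B10a} L. Bowen, \textit{A measure-conjugacy invariant for free group actions}, Ann. of Math. 171 (2010), 1387--1400.

\bibitem[B10b]{B10b} L. Bowen, \textit{Measure conjugacy invariants for actions of countable sofic groups}, J. Amer. Math. Soc. 23 (2010), 217--245.

\bibitem[B10c]{B10c} L. Bowen, \textit{The ergodic theory of free group actions: entropy and the $f$-invariant}, Groups Geom. Dyn. 4 (2010), 419--432.

\bibitem[Br21]{Br21} R. Brice\~no, \textit{Kieffer-Pinsker type formulas for Gibbs measures on sofic groups}, arXiv:2108.06053 (2021).

\bibitem[D68]{D68} R. L. Dobrushin, \textit{Description of a random field by means of conditional probabilities and conditions for its regularity}, Teor. Veroyatnost. i Primenen. 13 (1968), 201--229.

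\bibitem[D70]{D70} R. L. Dobrushin, \textit{Prescribing a system of random variables by conditional distributions}, Theory Probab. Appl. 15 (1970), 458--486.

\bibitem[GK09]{GK09} D. Gamarnik and D. Katz, \textit{Sequential cavity method for computing free energy and surface pressure}, J. Stat. Phys. 137 (2009), 205--232.

\bibitem[Go80]{Go80} S. Goldstein, \textit{Remarks on the global Markov property}, Comm. Math. Phys. 74 (1980), 223--234.

\bibitem[K75]{K75} J. C. Kieffer, \textit{A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space}, Ann. Probab. 3 (1975), 1031--1037.

\bibitem[MP15]{MP15} B. Marcus and R. Pavlov, \textit{An integral representation for topological pressure in terms of conditional probabilities}, Israel J. Math. 207 (2015), 395--433.

\bibitem[S14]{S14} B. Seward, \textit{Krieger's finite generator theorem for actions of countable groups I}, arXiv:1405.3604 (2014).

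\bibitem[S16]{S16} B. Seward, \textit{Weak containment and Rokhlin entropy}, arXiv:1602.06680 (2016).

\end{thebibliography}
\end{document}
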